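\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,slashed}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\G}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\dint}{\deg_{\mathrm{int}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ampl}{Ampl}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Power counting for the full spectral action\\ with Yang--Mills and Higgs fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the leading ultraviolet divergences, at every loop order, of the spectral action for Yang--Mills and Higgs fields on a flat torus of even dimension $d\geq4$. No heat kernel expansion is made, and the fields of the Standard Model are included. With momentum cutoff $M$, the $L$-loop $n$-point function is $O(M^{(d+2)L+n-2})$. We compute the coefficient of this power for all $L$ and $n$ at once, and show that for even $n$ it is nonzero in Yang--Mills theory and in the Standard Model. For electrodynamics the exact order is $(d+2)L+n/2-2$ when $4\mid n$. It follows that the one-loop renormalizability of the spectral action matrix model does not extend to these fields: for $U(m)$, $m\geq2$, and for the Standard Model, no function of the spectrum of the Dirac operator cancels the one-loop divergence, even with the help of local counterterms. Behind the growth with $n$ lies an instability of the spectral action, which we prove on closed spin manifolds.
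\end{abstract}

\section{Introduction}
The spectral action \cite{CC} describes gauge and Higgs fields, among them those of the Standard Model \cite{CCM}, as perturbations of a Dirac operator $D$. To quantize it is to make sense of
\begin{equation}\label{eq:integral}
\int e^{-\hbar^{-1}\Tr(f(D+Q)-f(D))}\,dQ,
\end{equation}
where $f$ is a decaying test function and $Q$ runs over those fields.

Two simplifications of \eqref{eq:integral} have been analyzed. Truncating the heat kernel expansion gives a higher-derivative gauge theory, which is renormalizable in the Yang--Mills case \cite{vS12}. Keeping the full action, but integrating over all hermitian $N\times N$ matrices, gives the spectral action matrix model. Van Nuland and van Suijlekom \cite{vNvS} showed that its one-loop divergences obey the same Ward identity as the action, so that it is one-loop renormalizable in the generalized sense of \cite{GW}. Hekkelman, van Nuland and Reimann \cite{HvNR} found its power counting at all loop orders. They present this as preparation for the integral over physical fields.

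Much less is known about that integral. Iochum, Levy and Vassilevich \cite{ILV,ILV2} and Kurkov, Lizzi and Vassilevich \cite{KLV} showed that its propagators grow quadratically with momentum, and a divergent four-fermion diagram is discussed in \cite{KLSW}. But the vertices are nonlocal and decay, so the propagator alone does not determine the divergences. We know of no earlier power counting theorem for \eqref{eq:integral}. Here we prove one, and we sum the leading divergences to all orders.

\paragraph{Feynman rules}
We work on the flat torus, in the Landau gauge, and integrate over the Fourier modes of momentum at most $M$. The diagrams are ribbon graphs as in \cite{HvNR}. The eigenvalues of $D$ now label the corners of the vertices, and are no longer constant along a face. A vertex contributes a divided difference of $f'$ in these eigenvalues, times a trace of Dirac matrices. An edge contributes the inverse of the quadratic part of the action. We write $\Gamma^M_{L,n}(V)$ for the sum of all one-particle irreducible (1PI) graphs with $L$ loops and $n$ external edges, in the background field $V$. Details are in Section \ref{sct:def}.

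\paragraph{Main results}
Suppose that $f$ decays at least like $|x|^{-p}$ for some $p>d$; see \eqref{eq:f} for the precise assumptions. We prove that the amplitude of a connected graph $G$ is $O(M^{\omega(G)})$, with
\begin{equation}\label{eq:omega}
\omega(G)=dL+\sum_{v}\Big\lfloor\frac{\dint(v)}2\Big\rfloor\ \leq\ (d+2)L+n-2 .
\end{equation}
Here $\dint(v)$ counts the ends of internal edges at the vertex $v$. Moreover, we prove that
\begin{equation}\label{eq:leading}
\Gamma^M_{L,n}(V)=M^{(d+2)L+n-2}\big(\G_{L,n}(V)+o(1)\big),
\end{equation}
where all coefficients $\G_{L,n}$ are generated by one explicit fixed point equation. For nonabelian Yang--Mills theory and for the Standard Model, $\G_{L,n}\neq0$ for all $L$ and all even $n$. In electrodynamics, where the cutoff is gauge invariant and there are no ghosts, the same holds with $n/2$ in place of $n$ in the exponent, for $4\mid n$. These statements make up Theorem \ref{thm:main}.

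\paragraph{Consequences of \eqref{eq:leading}}
In the matrix model, the maximal order found in \cite{HvNR} depends on $p$ and not on $n$. For physical fields it is the other way around. The leading graphs are cacti, that is, trees of loops touching at quartic vertices, and the effective expansion parameter is $\hbar M^{d+2}$.

The one-loop divergence is neither local nor spectral. For the Standard Model and for the gauge group $U(m)$, $m\geq2$, it cannot be cancelled by a function of the spectrum of $D+V$ together with local counterterms and field rescalings. For $U(m)$ it also violates the Ward identity on which \cite{vNvS} rests (Theorem \ref{thm:counter}).

The growth with $n$ has a counterpart outside perturbation theory. The Hessian of the spectral action has infinitely many negative directions unless a certain local current vanishes (Theorem \ref{thm:unstable}). For example, the vacuum of electrodynamics on $S^1\times\R P^3$ is unstable for almost every Gaussian test function.

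\paragraph{Techniques}
Our starting point is the observation of \cite{HvNR} that divided differences of $f'$ are governed by their smallest argument. It implies that every vertex wants one corner of low momentum. We combine this with the standard decomposition into momentum scales \cite{Wei,Riv}, and a counting argument identifies the dominant momentum configurations. In these, the high modes of $Q$ act on the low modes of $D$ only through the second order effective potential $-QD^{-1}Q$. The remaining sum over cacti resembles the one in large $N$ vector models \cite{CJP}.

\section{Definitions}\label{sct:def}
Throughout, $d\geq4$ is even and $X=\R^d/2\pi\Z^d$ carries its normalized measure $dx$. We put $\w x=1+|x|$ and fix an even, real, smooth function $f$ such that, for some $p>d$,
\begin{equation}\label{eq:f}
|f^{(r)}(x)|\lesssim\w x^{-p-r}\quad(r\geq0),\qquad \kappa:=-\frac4d\sum_{k\in\Z^d}|k|\,f'(|k|)>0 .
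\end{equation}
Examples are $e^{-x^2/\Lambda^2}$ and $(1+x^2/\Lambda^2)^{-p/2}$. Constants hidden in $\lesssim$ may depend on $f$, the graph and the external fields, but never on $M$ or on summation variables.

\subsection{Fields}
Let $\gamma^1,\dots,\gamma^d$ be hermitian Dirac matrices, $\gamma$ the chirality, and $\slashed k=k_\mu\gamma^\mu$. We write $\tr$ for the trace of $\mathcal M=M_{2^{d/2}}(\C)\otimes M_m(\C)$ and omit tensor signs. For $\mathcal M$-valued functions we put $(U,U')=\int_X\tr(UU')\,dx$. The \emph{Wiener norm} of such a function is the sum of the norms of its Fourier coefficients. The Dirac operator is $D=-i\gamma^\mu\partial_\mu$.

Fix real spaces $\g,\h$ of hermitian $m\times m$ matrices with $i[\g,\g]\subseteq\g$ and $i[\g,\h]\subseteq\h$. A \textbf{field} is a trigonometric polynomial
\[V=\gamma^\mu A_\mu+\gamma\phi,\qquad A_\mu(x)\in\g,\quad\phi(x)\in\h .\]
Inner fluctuations of almost-commutative geometries have this form, once the finite Dirac operator is absorbed in $\phi$. By the \emph{Standard Model} we mean $d=4$ and $\g=\mathfrak u(1)\oplus\mathfrak{su}(2)\oplus\mathfrak{su}(3)$ in the fermion representation, with $\h$ consisting of the Higgs doublet and possibly singlets. By \emph{electrodynamics} we mean $\dim\g=1$ and $\h=0$.

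For $\xi\in\R^d\setminus\{0\}$ let $\mathcal F_\xi$ be the real space of all $\gamma^\mu a_\mu+\gamma\phi$ with $a_\mu\in\g$, $\xi_\mu a_\mu=0$ and $\phi\in\h$. We give it the squared norm $\kappa\tr(2a_\mu a_\mu+\phi^2)$, and choose an orthonormal basis $z_\alpha=z_\alpha(\xi)$ depending only on the line $\R\xi$.

\subsection{Vertices and propagators}
The Taylor series of $\Tr(f(D+U)-f(D))$ is $\sum_n\frac1nS_n(U,\dots,U)$, where $S_n$ is a cyclic multilinear form built from divided differences \cite{vS11,vNvS}. Let $P_\pm(k)=\frac12(1\pm\slashed k/|k|)$ and $P_\pm(0)=\frac12$. For plane waves $U_a=u_ae^{iq_ax}$,
\begin{equation}\label{eq:vertex}
S_n(U_1,\dots,U_n)=\sum_{k_a-k_{a+1}=q_a}\ \sum_{\epsilon_a=\pm}f'\big[\epsilon_1|k_1|,\dots,\epsilon_n|k_n|\big]\tr\big(P_{\epsilon_1}(k_1)u_1\cdots P_{\epsilon_n}(k_n)u_n\big),
\end{equation}
with $k_a\in\Z^d$ and $k_{n+1}=k_1$. As $f'$ is odd, $S_1=0$. We write $S_2(U,U')=(U,\Pi U')$, where $\Pi$ is the Fourier multiplier
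\begin{equation}\label{eq:Pi}
\Pi(q)u=\sum_{k}\sum_{\epsilon,\epsilon'}f'\big[\epsilon|k|,\epsilon'|k+q|\big]\,P_{\epsilon'}(k+q)\,u\,P_\epsilon(k).
\end{equation}
The \textbf{propagator} $C(q)$ is the inverse of the matrix $\tr(z_\alpha(q)\Pi(q)z_\beta(q))$. By Lemma \ref{lem:prop} it exists for all but finitely many $q$. For the exceptions, and for $q=0$, we put $C(q)=0$. Any other choice at finitely many momenta gives the same results.

The Faddeev--Popov determinant of the Landau gauge, cut off at $M$, adds $\hbar\sum_{n\geq1}\frac1nS_n^{\rm gh}$ to the action. If $U_a$ has gauge part $A_{a\mu}e^{iq_ax}$, then
\begin{equation}\label{eq:ghost}
S^{\rm gh}_n(U_1,\dots,U_n)=(-1)^n\sum_{\substack{k_a-k_{a+1}=q_a\\0<|k_a|\leq M}}\Tr_\g\prod_{a=1}^n\frac{\ad(k_a\cdot A_a)}{|k_a|^2}.
\end{equation}

\subsection{Ribbon graphs and their amplitudes}
A \textbf{graph} $G$ is a connected Feynman ribbon graph in the sense of \cite{HvNR}, so the edges at each vertex are cyclically ordered. Its vertices are either \emph{spectral}, of valence at least $3$, or \emph{ghost} vertices, of valence at least $1$. We write $b_1$ for the number of independent cycles of a graph. The loop order $L$ is $b_1(G)$ plus the number of ghost vertices. If $G$ has $n$ external edges, Euler's formula gives
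\begin{equation}\label{eq:euler}
\sum_{v\text{ spectral}}(\deg(v)-2)+\sum_{v\text{ ghost}}\deg(v)=2(L-1)+n .
\end{equation}
The \textbf{amplitude} $\Ampl_M(G)$ is the product of the forms \eqref{eq:vertex} and \eqref{eq:ghost} over the vertices. We insert a field in each external edge, and the tensor
\[\sum_{|q|\leq M}\sum_{\alpha,\beta}C_{\alpha\beta}(q)\,z_\alpha e^{iqx}\otimes z_\beta e^{-iqx}\]
in the two ends of each internal edge. A graph is 1PI if no internal edge is a bridge. By Wick's theorem, the part of the effective action of order $\hbar^L$ and degree $n$ in $V$ is the finite sum
\[\Gamma^M_{L,n}(V)=-\sum_{G\text{ 1PI}}\frac{(-1)^{\#\text{vertices}}}{|\operatorname{Aut}G|}\Ampl_M(G),\]
where the external edges are unlabeled and all carry $V$.

The \textbf{unfolded graph} $\hat G$ arises from $G$ by blowing up each vertex to a cycle. This cycle has one \emph{node} for each end of an edge at the vertex, and consecutive nodes are joined by a \emph{corner}. The \emph{lines} of $\hat G$ are the corners and the internal edges. If the external fields are plane waves, $\Ampl_M(G)$ is a sum over momenta $k_e\in\Z^d$ on the lines $e$, conserved at each node.

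\section{Estimates on divided differences}
The following lemma is a version of results in \cite[Section 3]{HvNR}. We include a proof since we assume no lower bounds on $f$.

\begin{lem}\label{lem:dd}
Let $n,r\geq1$.
\begin{enumerate}
\item For all real $x_a$ we have $|f'[x_1,\dots,x_n]|\lesssim(\min_a\w{x_a})^{-p}\prod_a\w{x_a}^{-1}$.
\item For fixed $x_a$, as all $|y_b|\to\infty$,
\[(-y_1)\cdots(-y_r)\,f'[x_1,\dots,x_n,y_1,\dots,y_r]\to f'[x_1,\dots,x_n].\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $R=\max_a\w{x_a}$. If the points have diameter at most $R/2$, then $\w x\geq R/2$ on their convex hull, and the mean value theorem gives the bound $R^{-p-n}$. Otherwise $|x_a-x_b|>R/2$ for some $a,b$, and we apply the recursion for divided differences to this pair. By induction on $n$, each of the two resulting terms is bounded by a constant times the claimed bound.

For the second claim write
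\[f'[x_1,\dots,x_n,y_1,\dots,y_r]=\frac{f'[x_1,\dots,x_n,y_1,\dots,y_{r-1}]-f'[x_2,\dots,x_n,y_1,\dots,y_r]}{x_1-y_r}.\]
The second term in the numerator is $O(|y_1\cdots y_r|^{-1})$ by the first claim, so it drops out of the limit. Induction on $r$ finishes the proof.
\end{proof}

Since $\sum_\epsilon P_\epsilon(k)/(\epsilon|k|)=\slashed k^{-1}$, the second claim has the following meaning for \eqref{eq:vertex}. If some corners have large momenta while the others, at least one, stay fixed, then to leading order each large corner leaves the divided difference and contributes the matrix $-\slashed k^{-1}$ to the trace.

The next lemma recovers the high momentum behavior found in \cite{ILV,ILV2,KLV}, in the form we need. We write $\hat q=q/|q|$.

\begin{lem}\label{lem:prop}
For $u\in\mathcal M$, as $|q|\to\infty$,
\begin{equation}\label{eq:Piasymp}
|q|^2\,\Pi(q)u=\kappa\Big(\tfrac12(d\,u+\gamma^\mu u\gamma^\mu)-\slashed{\hat q}\,u\,\slashed{\hat q}\Big)+o(1).
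\end{equation}
In particular $\Pi(q)$ is bounded, and $C_{\alpha\beta}(q)=|q|^2(\delta_{\alpha\beta}+o(1))$.
\end{lem}
\begin{proof}
We evaluate $\tr(u'\Pi(q)u)$ from \eqref{eq:Pi}. By Lemma \ref{lem:dd}, the terms with $|k|,|k+q|>|q|/4$ sum to $O(|q|^{d-p-2})=o(|q|^{-2})$.

For $|k|\leq|q|/4$ put $x=\epsilon|k|$ and $y=\epsilon'|k+q|$. Replacing $f'[x,y]$ by $f'(x)/(x-y)$ costs another $O(|q|^{d-p-2})$ in total. The sum over $\epsilon'$ then produces the resolvent
\[(x-\slashed k-\slashed q)^{-1}=-\slashed q^{-1}-\slashed q^{-1}(x-\slashed k)\slashed q^{-1}+O(|k|^2|q|^{-3}).\]
The first term does not contribute, because $\sum_{|k|\leq|q|/4}f'(\slashed k)=0$. The remainder contributes $o(|q|^{-2})$ because $p>d$. In the middle term we use
\[\sum_kf'(|k|)\frac{k_\mu k_\nu}{|k|}=-\frac\kappa4\delta_{\mu\nu},\qquad\slashed{\hat q}\gamma^\mu\slashed{\hat q}=2\hat q_\mu\slashed{\hat q}-\gamma^\mu,\]
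and obtain
\[\frac{\kappa}{4|q|^2}\tr\big(d\,u'u+\gamma^\mu u'\gamma^\mu u-2\slashed{\hat q}u'\slashed{\hat q}u\big)+o(|q|^{-2}).\]
The region $|k+q|\leq|q|/4$ gives the same expression with $u,u'$ exchanged and $q$ reversed, which is the same number. This proves \eqref{eq:Piasymp}. The bracket in \eqref{eq:Piasymp} multiplies transverse gauge fields by $2$ and Higgs fields by $1$, which gives the claim on $C$.
\end{proof}

\section{Two-sided power counting}
Put $\nu=2$ if $\g$ is abelian and $\h=0$, and $\nu=1$ otherwise. Define
\[\omega_{L,n}=(d+2)L+\frac n\nu-2 .\]
The \textbf{current} of a field $V$ is the hermitian trigonometric polynomial $J(V)$ determined by
\[(J(V),U)=S_{\nu+1}(V,\dots,V,U)\qquad\text{for all $\mathcal M$-valued }U.\]
For $\nu=1$ this is $\Pi V$. For $j\in\mathcal M$ and $\xi\neq0$ we define the matrix $b(j,\xi)$ by
\[b_{\alpha\beta}(j,\xi)=\tr\big(j\,\Xi_{\alpha\beta}\big),\qquad\Xi_{\alpha\beta}=z_\beta\slashed\xi z_\alpha-z_\alpha\slashed\xi z_\beta .\]
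It is antisymmetric, and hermitian if $j$ is. For small $j$ we set
\begin{equation}\label{eq:ell}
\ell(j)=\frac12\int_{|\xi|\leq1}\log\det\big(1+b(j,\xi)\big)\,d\xi=-\sum_{r\geq1}\frac1{4r}\int_{|\xi|\leq1}\Tr b(j,\xi)^{2r}\,d\xi .
\end{equation}
The gradient $\nabla\ell$ is taken with respect to $\tr$, and is applied pointwise to functions on $X$.

\begin{thm}\label{thm:main}
Assume \eqref{eq:f}, and let $L,n\geq1$.
\begin{enumerate}
\item Every graph $G$ with $L$ loops and $n$ external edges satisfies $|\Ampl_M(G)|\lesssim M^{\omega(G)}$, where
\[\omega(G)=dL+\sum_v\lfloor\dint(v)/2\rfloor\leq(d+2)L+n-2 .\]
\item For every field $V$ the limit $\G_{L,n}(V)=\lim_{M\to\infty}M^{-\omega_{L,n}}\Gamma^M_{L,n}(V)$ exists. If $j_t$ is the power series solving
\begin{equation}\label{eq:fixed}
j_t=J(V)+t\,\Pi\,\nabla\ell(j_t),
\end{equation}
then
\begin{equation}\label{eq:sum}
\sum_{L,n\geq1}t^L\,\G_{L,n}(V)=\int_0^t\!\!\int_X\ell(j_{t'}(x))\,dx\,dt' .
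\end{equation}
The series converges when $t$ and the Wiener norm of $J(V)$ are small.
\item There is a field $V$ with $(-1)^L\G_{L,n}(V)>0$ in each of the following cases:
\begin{enumerate}
\item $n$ is even and $\g$ has a simple ideal $\s$ with $[\s,\h]=0$;
\item $4\mid n$ and the theory is electrodynamics.
\end{enumerate}
\end{enumerate}
\end{thm}
Case (a) contains every nonabelian Yang--Mills theory, and the Standard Model with $\s=\mathfrak{su}(3)$. The three parts are proved in the next three subsections.

\subsection{Upper bound}
For a spectral vertex we have $\lfloor\dint(v)/2\rfloor\leq\deg(v)-2$, and for a ghost vertex $\lfloor\dint(v)/2\rfloor<\deg(v)$. So \eqref{eq:euler} gives $\omega(G)\leq(d+2)L+n-2$.

For a set $H$ of lines of $\hat G$, let $E(H)$ be the number of its edges and $I(H)$ the number of its corners. Let $F(H)$ be the number of spectral vertices whose whole cycle lies in $H$, and put
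\[\Omega(H)=d\,b_1(H)+2E(H)-I(H)-p\,F(H).\]
We call $H$ \emph{closed} if each of its lines lies on a cycle in $H$. An \emph{arc} of $H$ is a maximal path of corners of $H$ in the cycle of a vertex, provided that this cycle does not lie entirely in $H$. Let $a_v(H)$ be the number of arcs at $v$. Let $w(H)$ be the number of nodes that meet a corner of $H$ but no edge of $H$.

\begin{lem}\label{lem:count}
If $H$ is closed, then
\[\omega(G)-\Omega(H)=d\big(L+F(H)-b_1(H)\big)+(p-d)F(H)+w(H)+\sum_v\Big(\Big\lfloor\frac{\dint(v)}2\Big\rfloor-a_v(H)\Big),\]
and every term on the right is nonnegative.
\end{lem}
\begin{proof}
As $H$ is closed, no node has degree one in $H$. Hence each of the $2E(H)$ nodes that meet an edge of $H$ also meets a corner of $H$. An arc has one node more than it has corners, and a full cycle has equally many. Therefore $2E(H)+w(H)=I(H)+\sum_va_v(H)$, which is the stated identity.

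The two end nodes of an arc are distinct, and each meets an edge of $H$. Thus $2a_v(H)\leq\dint(v)$. Finally, delete one corner outside $H$ from the cycle of each spectral vertex that has such a corner. The result is connected, contains $H$, and has $L+F(H)$ independent cycles. So $b_1(H)\leq L+F(H)$.
\end{proof}

We call a closed set $H$ \textbf{dominant} if $\Omega(H)=\omega(G)$, that is, if all terms in Lemma \ref{lem:count} vanish. Every other closed set has $\Omega(H)\leq\omega(G)-\delta$, where $\delta=\min(1,p-d)$. A dominant set has $b_1(H)=L$. Since removing a line from a closed set lowers $b_1$, no dominant set properly contains another.

For dominant $H$ and $R>1$, let $\mathcal R_H(R)$ be the set of momentum assignments with
\[M/R\leq|k_e|\leq RM\quad(e\in H),\qquad|k_e|\leq R\quad(e\notin H).\]
These sets are disjoint when $M>R^2$.

\begin{prop}\label{prop:upper}
Let the external fields be plane waves. Then $|\Ampl_M(G)|\lesssim M^{\omega(G)}$. Moreover, the terms outside $\bigcup_H\mathcal R_H(R)$ contribute at most $\varepsilon(R)M^{\omega(G)}$ for large $M$, where $\varepsilon(R)\to0$ as $R\to\infty$.
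\end{prop}
\begin{proof}
Give each line the scale $s_e=\lfloor\log_2\w{k_e}\rfloor$, and put $H_s=\{e:s_e\geq s\}$ for $s\geq1$. We first fix all scales. By Lemmas \ref{lem:dd} and \ref{lem:prop} and by \eqref{eq:ghost}, an edge costs $\w{k_e}^2$, a corner costs $\w{k_e}^{-1}$, and a spectral vertex costs an additional factor $(\min\w{k_e})^{-p}$, the minimum being over its corners. Each term of the amplitude is therefore
\[\lesssim\prod_{s\geq1}2^{2E(H_s)-I(H_s)-pF(H_s)}.\]
Build a spanning tree of $\hat G$ greedily, in order of decreasing scale. Then exactly $b_1(H_s)$ lines of $H_s$ lie outside the tree. The momenta outside the tree determine all others, so the number of terms is $\lesssim\prod_s2^{d\,b_1(H_s)}$. The given scales thus contribute $\lesssim\prod_{s\geq1}2^{\Omega(H_s)}$.

Suppose that $e$ is a bridge of $H_s$. By momentum conservation, $k_e$ is a signed sum of external momenta and of momenta of scale less than $s$. Hence $s\leq s_e\leq s+c$ for a constant $c$. It follows that $H_s$ is closed for all but a bounded number of $s$. These exceptional values change the product by a bounded factor.

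Let $s_M=\lfloor\log_2\w M\rfloor$. For $s>s_M$, the set $H_s$ consists of corners of spectral vertices. If it is closed and nonempty, it is a union of their cycles, and $\Omega(H_s)\leq d-p\leq-\delta$. We conclude that the given scales contribute
\begin{equation}\label{eq:scales}
\lesssim M^{\omega(G)}2^{-\delta\Delta},\qquad\Delta=\#\{s\leq s_M:H_s\text{ not dominant}\}+\#\{s>s_M:H_s\neq\emptyset\}.
\end{equation}

It remains to sum over the scales. The sets $H_s$ decrease with $s$, so at most one dominant set $H$ occurs among them. If it occurs for some $s\leq s_M$, then $|s_e-s_M|\leq\Delta$ for $e\in H$ and $s_e\leq\Delta$ for $e\notin H$. Otherwise $\Delta\geq s_M$, and $s_e\leq\Delta$ for all $e$. So the number of scale assignments with a given $\Delta$ is bounded by a polynomial in $\Delta$, uniformly in $M$. Summing \eqref{eq:scales} gives the first claim. The assignments with $\Delta\leq\Delta_0<s_M$ lie in some $\mathcal R_H(R)$ with $R$ depending only on $\Delta_0$, which gives the second.
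\end{proof}
By multilinearity, this proves part 1 of Theorem \ref{thm:main}.

\subsection{The leading divergences}
We now prove part 2. We expand $V$ in plane waves and proceed in four steps.

\paragraph{The graphs of maximal order}
Let $\nu=1$. By part 1, only the 1PI graphs with $\omega(G)=\omega_{L,n}$ matter. By \eqref{eq:euler} they have no ghost vertices, and each vertex has $(\deg,\dint)$ equal to $(3,2)$, $(3,3)$ or $(4,4)$.

Let $\nu=2$. Ghost vertices vanish, and we may take $\g$ to be diagonal. Choose a matrix $B$ with $B(\gamma^\mu)^{\mathsf T}B^{-1}=\gamma^\mu$. Transposition of operators followed by conjugation with $B$ reverses products, fixes gauge fields, and sends $D$ to $-D$. Since $f'[-x_1,\dots,-x_r]=(-1)^rf'[x_1,\dots,x_r]$, we get Furry's identity
\[S_r(U_1,\dots,U_r)=(-1)^rS_r(U_r,\dots,U_1).\]
So vertices of odd valence cancel in the sum over cyclic orders. All others have $\deg(v)\geq4$, and hence
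\[\lfloor\dint(v)/2\rfloor\leq\deg(v)-2-\tfrac12\big(\deg(v)-\dint(v)\big).\]
By \eqref{eq:euler}, $\omega(G)\leq\omega_{L,n}$. Equality requires each vertex to be of type $(4,2)$ or $(4,4)$.

In both cases we are left with vertices of types $(\nu+2,2)$, $(4,4)$ and $(3,3)$.

\paragraph{The dominant sets}
Let $G$ be such a graph and $H$ a dominant set. Delete one corner $e_v\notin H$ from the cycle of each vertex $v$, and call the result $\hat G'$. Then $H\subseteq\hat G'$ and $b_1(\hat G')=L=b_1(H)$. So $H$ consists exactly of the lines of $\hat G'$ that are not bridges. As $G$ is 1PI, $H$ contains all internal edges. By Lemma \ref{lem:count}, the corners in $H$ are as follows:
\begin{itemize}
\item at type $(\nu+2,2)$, a single corner, which joins the two internal edges;
\item at type $(4,4)$, two opposite corners;
\item at type $(3,3)$, the two corners other than $e_v$.
\end{itemize}
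Every momentum assignment is uniquely the sum of three flows: a fixed flow on $\hat G'$ carrying the external momenta, a momentum $y_v$ around the cycle of each vertex $v$, and momenta $k_1,\dots,k_L$ around $L$ basic cycles of $H$. A corner outside $H$ at $v$ carries $y_v$ plus a constant, and $e_v$ carries $y_v$.

\paragraph{The limit}
Fix $R$ and put $k_a=M\xi_a$. On $\mathcal R_H(R)$ the $y_v$ range over a finite set. For $e\in H$ we have $k_e/M=\xi_e+O(R/M)$, where $\xi_e$ is a nontrivial linear combination of $\xi_1,\dots,\xi_L$. We apply Lemma \ref{lem:prop} to the edges and part 2 of Lemma \ref{lem:dd} to the vertices. Because $\omega(G)=dL+2E(H)-I(H)$, the sum over $\mathcal R_H(R)$ divided by $M^{\omega(G)}$ is then a Riemann sum, up to $o(1)$. It converges to a sum over the $y_v$ and an integral over the $\xi_a$. The domain of integration is given by $1/R\leq|\xi_e|\leq R$ for $e\in H$, and $|\xi_e|\leq1$ for the edges. In the integrand, an edge is $|\xi_e|^2\sum_\alpha z_\alpha\otimes z_\alpha$ and a corner in $H$ is $-\slashed\xi_e^{-1}$. The variable $y_v$ occurs only in the factor of the vertex $v$.

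At a vertex of type $(3,3)$ that factor is $\tr(f'(\slashed y_v)u)$, with $u$ independent of $y_v$. Its sum over $|y_v|\leq R$ vanishes, because $f'$ is odd. Such graphs therefore do not contribute.

In the remaining graphs, $H$ is a disjoint union of $L$ cycles in which edges and corners alternate. We call these cycles \emph{rings}. The integrand is bounded and the sums over $y_v$ converge absolutely, so we may let $R\to\infty$. By Proposition \ref{prop:upper}, the result is the limit of $M^{-\omega(G)}\Ampl_M(G)$, after summing over $H$. Each arc, with the ends $z,z'$ of its two edges, has become a plane wave $W$ with amplitude $-z\slashed\xi^{-1}z'$ and with a momentum fixed by the external momenta. The sum over $y_v$ turns a vertex of type $(\nu+2,2)$ into $S_{\nu+1}(V,\dots,V,W)$, and a vertex of type $(4,4)$ into $S_2(W,W')$.

\paragraph{The sum over graphs}
In $\frac1{\nu+2}S_{\nu+2}(V+Q,\dots,V+Q)$ there are $\nu+2$ positions for the arc. In $\frac14S_4(Q,Q,Q,Q)$ there are two positions for the pair of arcs. Hence the pairs $(G,H)$, with their symmetry factors, are Wick contractions of the interaction
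\[(J(V),W)+\tfrac12(W,\Pi W),\qquad W=-QD^{-1}Q,\]
with one copy of $W$ for each arc. Regard the rings as nodes and the factors $\Pi$ as links between them. This graph is connected, and it has no cycle because the $L$ rings account for all cycles of $G$. So it is a tree, to which the factors $J(V)$ are attached as leaves. Conversely, each such tree comes from a 1PI graph with a dominant set.

Consider a ring through $r$ labeled arcs, tested against functions $j_1,\dots,j_r$, and let $M\xi$ flow along it. An arc may point with or against this flow, giving $-z_\alpha\slashed\xi^{-1}z_\beta$ or $z_\beta\slashed\xi^{-1}z_\alpha$. The two add up to $|\xi|^{-2}\Xi_{\alpha\beta}$, and each edge gives $|\xi|^2$. Since each ring has two orientations, the sum over all rings through these arcs equals
\[\frac12\sum_{\text{cyclic orders}}\int_X\int_{|\xi|\leq1}\Tr\big(b(j_1(x),\xi)\cdots b(j_r(x),\xi)\big)\,d\xi\,dx .\]
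Multiplied by $(-1)^r$, this is minus the $r$-th derivative at $0$ of $\mathcal L(j)=\int_X\ell(j(x))\,dx$.

In the expansion of the exponential we may attribute one sign $-1$ to each $W$ and one to each link. A tree with $L$ nodes has $L-1$ links, so the remaining sign $(-1)^{2L-1}$ cancels the sign in the definition of $\Gamma^M_{L,n}$. Thus the left side of \eqref{eq:sum} is the sum over trees, weighted by their symmetry factors, with a derivative of $t\mathcal L$ at each node, $\Pi$ on each link and $J(V)$ at each leaf.

Applying $\partial_t$ marks a node. Each branch at the marked node is either a leaf, or a link followed by a node with further branches. The sum $j_t$ over branches therefore satisfies \eqref{eq:fixed}, and the derivative of the tree sum is $\mathcal L(j_t)$. This proves \eqref{eq:sum}. In the Wiener algebra, $\Pi$ is bounded and $\nabla\ell$ is analytic near $0$, so convergence follows from the analytic implicit function theorem. This completes the proof of part 2.

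\subsection{Lower bound}
We look for solutions of \eqref{eq:fixed} in which no cancellation can occur. Let $\rho_\mu$ be conjugation by $\gamma\gamma^\mu$. It reverses the sign of $\gamma^\mu$ and fixes the other Dirac matrices. The joint eigenspaces of $\rho_1,\dots,\rho_d$ are the spaces $\sigma M_m(\C)$, where $\sigma$ is a product of distinct Dirac matrices.

The function $\ell$ is even, and it is invariant under each $\rho_\mu$, as one sees by reflecting $\xi_\mu$. Hence $\nabla\ell$ preserves each $\sigma M_m(\C)$. For $q\in\Z$, the map $\Pi(q,0,\dots,0)$ commutes with $\rho_2,\dots,\rho_d$ by reflection symmetry. It commutes with $\rho_1\cdots\rho_d$ because $f'[-x,-y]=f'[x,y]$. As it does not act on $M_m(\C)$, it is a real scalar $\Pi_\sigma(q)=\Pi_\sigma(-q)$ on $\sigma M_m(\C)$. By \eqref{eq:Piasymp},
\begin{equation}\label{eq:scalar}
q^2\,\Pi_\sigma(q)\to2\kappa\quad(\sigma=\gamma^2),\qquad q^2\,\Pi_\sigma(q)\to4\kappa\quad(\sigma=i\gamma^2\gamma^3\gamma^4).
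\end{equation}

\begin{lem}\label{lem:sign}
Let $\sigma$ be as in \eqref{eq:scalar}, and let $u\in\sigma M_m(\C)$ be hermitian. Suppose that $b(u,\cdot)\not\equiv0$ and that $\nabla\ell(\theta u)\in\R u$ for small real $\theta$. Replace $J(V)$ in \eqref{eq:fixed} by $u\cos(qx_1)$, with $q$ large. Then for all $L,r\geq1$, the term of order $t^L$ and degree $2r$ in $u$ on the right of \eqref{eq:sum} is nonzero and has sign $(-1)^L$.
\end{lem}
\begin{proof}
As $b(u,\xi)$ is hermitian, \eqref{eq:ell} gives $\ell(\theta u)=-\sum_{r\geq1}c_r\theta^{2r}$ with all $c_r>0$. The solution of \eqref{eq:fixed} is $j_t=\theta_t(x_1)u$, where
\[\theta_t=\cos(qx_1)-\frac{t}{\tr u^2}\,\Pi_\sigma(-i\partial_1)\sum_{r\geq1}2r\,c_r\,\theta_t^{2r-1}.\]
Only odd multiples of $q$ occur as frequencies, and $\Pi_\sigma$ is positive on these by \eqref{eq:scalar}. So $\theta_t$ is a series in $-t$ with nonnegative Fourier coefficients, and every tree with $L$ nodes contributes $(-1)^L$ times a nonnegative number. This number is positive for the tree consisting of one node of valence $2r$ with a chain of $L-1$ bivalent nodes on one branch.
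\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 3(a)]
Take the $z_\alpha$ to be $\slashed vY_a/\sqrt{2\kappa}$ and $\gamma\phi_a/\sqrt\kappa$, where $v$, $Y_a$ and $\phi_a$ run over orthonormal bases of $\xi^\perp$, $\g$ and $\h$. For two gauge directions with the same $v$ we find $\Xi=\slashed\xi[Y_a,Y_b]/2\kappa$. For two Higgs directions we find $\Xi=\slashed\xi[\phi_a,\phi_b]/\kappa$. All other $\Xi_{\alpha\beta}$ are orthogonal to $\gamma^2M_m(\C)$. Hence for $T\in\g$, up to transposition,
\begin{equation}\label{eq:blocks}
b(\gamma^2T,\xi)=\Big(\frac{\xi_2}{2\kappa}\ad T|_{\g_\C}\Big)^{\oplus(d-1)}\oplus\ \frac{\xi_2}{\kappa}\ad T|_{\h_\C}.
\end{equation}
Now let $T\neq0$ lie in a Cartan subalgebra of $\s$ and be annihilated by all simple roots but one. The centralizer of $T$ in $\s$ then has center $\R T$. Put $u=\gamma^2T$. By \eqref{eq:blocks}, $b(u,\cdot)\not\equiv0$, and its nonzero entries involve only directions in $\s$. Differentiating \eqref{eq:ell} shows that $\nabla\ell(\theta u)$ is built from the $\Xi_{\alpha\beta}$ of those entries. So it equals $\gamma^2T'$ with $T'\in\s$. Since $\ell$ is invariant under conjugation by $\exp(i\s)$, the element $T'$ commutes with the centralizer of $T$. Therefore $T'\in\R T$.

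The field $V=u\cos(qx_1)$ has $J(V)=\Pi_{\gamma^2}(q)V$, and Lemma \ref{lem:sign} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 3(b)]
Let $\g=\R Y$, $\sigma=i\gamma^2\gamma^3\gamma^4$ and $u=\sigma Y^2$. Every $\Xi_{\alpha\beta}$ is $Y^2$ times a spinor matrix, so $\nabla\ell(\theta u)\in\R u$. Also $b(u,\xi)\neq0$ for $\xi$ along the fourth axis. So Lemma \ref{lem:sign} applies to $u$.

We approximate the required current by the currents of physical fields. For a large integer $\tau$ let
\[V_\tau=\sqrt\tau\,\big(v_+e^{i\tau x_4}+v_-e^{-i\tau x_4}\big),\qquad v_\pm=\tfrac12Y\big(\gamma^2\pm i\gamma^3\cos(qx_1)\big).\]
The number of Fourier modes of $J(V_\tau)$ is bounded. Each is given by $S_3(V_\tau,V_\tau,U)$ for a plane wave $U$. By Lemma \ref{lem:dd}, the terms of \eqref{eq:vertex} in which two corners have momentum at least $\tau/4$ sum to $O(\tau\cdot\tau^{-2})$. This includes all terms when $U$ has frequency $\pm2\tau$ in $x_4$.

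In the remaining terms $U$ has bounded momentum, and only the corner between the two copies of $V_\tau$ is large. If $k$ is the momentum of another corner, the term is $O(\w k^{-p-2})$. By dominated convergence and part 2 of Lemma \ref{lem:dd}, the sum tends to $S_2(W,U)$, where
\[W=v_+\gamma^4v_--v_-\gamma^4v_+=u\cos(qx_1).\]
Thus $J(V_\tau)\to\Pi_\sigma(q)\,u\cos(qx_1)$ in the Wiener norm. By part 2 of the theorem, $\G_{L,n}(V)$ is a polynomial of degree $n/2$ in $J(V)$, continuous for this norm. So $(-1)^L\G_{L,n}(V_\tau)>0$ for large $\tau$.
\end{proof}

\begin{rem}\label{rem:connected}
In electrodynamics, reducible graphs do not alter the leading term. Indeed, let $\omega(G)=\omega_{L,n}$. Then each $\dint(v)$ is even, so a dominant set contains every internal edge. If $G$ has a bridge, it has no dominant set, and $\Ampl_M(G)=o(M^{\omega_{L,n}})$ by Proposition \ref{prop:upper}. So the sum over all connected graphs, which is gauge invariant, also has exact order $\omega_{L,n}$ when $4\mid n$.
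\end{rem}

\section{Counterterms}
For a hermitian $m\times m$ matrix $T$ and an integer $q\geq1$, let $V_T=\gamma^2T\cos(qx_1)$. Let $\nu=1$ and $T\in\g$. Theorem \ref{thm:main} and \eqref{eq:blocks} give
\begin{equation}\label{eq:twopoint}
\Gamma^M_{1,2}(V_T)=-M^{d+2}\big(c\,\Pi_{\gamma^2}(q)^2\chi(T)+o(1)\big),\qquad\chi(T)=\frac{d-1}4\Tr_\g(\ad T)^2+\Tr_\h(\ad T)^2,
\end{equation}
where $c=\operatorname{vol}\{|\xi|\leq1\}/(8(d+2)\kappa^2)$.

We allow three kinds of one-loop counterterms, each depending on $M$ in an arbitrary way.
\begin{itemize}
\item A \emph{spectral} counterterm is any function of the spectrum of $D+V$, counted with multiplicity. We require it to be $C^2$ near $0$ on each finite-dimensional space of hermitian $\mathcal M$-valued trigonometric polynomials $V$. This covers a change of $f$, and also multi-trace expressions $\Psi(\Tr f_1(D+V),\dots,\Tr f_r(D+V))$.
\item A \emph{local} counterterm is one whose quadratic part is a differential operator with constant coefficients, of order bounded in $M$.
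\item A \emph{rescaling} is the substitution $V\mapsto V+\hbar Z_MV$ in the action, for a constant linear map $Z_M$ on $\g\oplus\h$.
\end{itemize}

\begin{thm}\label{thm:counter}
Consider the Standard Model, or a theory in which $m\geq2$ and $\g=\mathfrak u(m)$ consists of all hermitian matrices. No sum of spectral counterterms, local counterterms and rescalings makes $\Gamma^M_{1,2}(V)$ bounded in $M$ for every field $V$.

For $\mathfrak u(m)$ this remains true if one also allows all quadratic counterterms $B_M(V,V)$ with $B_M$ bilinear and
\begin{equation}\label{eq:ward}
B_M(V_1a,V_2)=B_M(V_1,aV_2)\qquad(a\in M_m(\C)).
\end{equation}
\end{thm}
Equation \eqref{eq:ward} is the Ward identity of \cite{vNvS} for constant $a$, for which $[D,a]=0$. So the mechanism that renormalizes the matrix model fails for $U(m)$ gauge fields.

\begin{proof}
Let $T$ have eigenvalues $t_1,\dots,t_m$. Then $D+V_T$ is a direct sum of $m$ operators, each depending on one $t_a$. Translating $x_1$ by $\pi/q$ in one summand changes the sign of that $t_a$. A spectral counterterm is therefore symmetric in the $t_a$ and even in each of them. Its quadratic part on $V_T$ is $\alpha_M(q)\tr T^2$ for some number $\alpha_M(q)$.

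There are $T,T'\in\g$ with $\tr T^2=\tr T'^2$ and $\chi(T)\neq\chi(T')$. For $\mathfrak u(m)$ take $T=1$ and $T'=\diag(-1,1,\dots,1)$, so that $\chi(T)=0<\chi(T')$. Here even $T^2=T'^2$, and \eqref{eq:ward} gives $B_M(V_T,V_T)=B_M(V_{T'},V_{T'})$. For the Standard Model take $T=\diag(\frac12,-\frac12,0)\in\mathfrak{su}(3)$ and $T'=\diag(\frac12,-\frac12)\in\mathfrak{su}(2)$. Each generation has four triplets and four doublets, so the traces agree. But
\[\chi(T)=\tfrac34\cdot3=\tfrac94,\qquad\chi(T')=\tfrac34\cdot2+1=\tfrac52 .\]

Suppose that the renormalized two-point function is bounded on $V_T$ and $V_{T'}$ for every $q$, and subtract the two values. The spectral counterterms and $B_M$ drop out. The local ones leave a polynomial $P_M(q)$ of bounded degree, and the rescaling leaves a multiple of $\Pi_{\gamma^2}(q)$. Dividing by $M^{d+2}$ and using \eqref{eq:twopoint}, we see that $\Pi_{\gamma^2}^2$ is a pointwise limit of functions $P+\zeta\Pi_{\gamma^2}$. These form a finite-dimensional space, so
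\[\Pi_{\gamma^2}(q)^2=P(q)+\zeta\,\Pi_{\gamma^2}(q)\qquad(q\geq1)\]
for some $P$ and $\zeta$. By \eqref{eq:scalar}, $\Pi_{\gamma^2}(q)$ tends to zero and is eventually nonzero. This forces $P=0$ and then $\Pi_{\gamma^2}(q)=\zeta$ for large $q$, a contradiction.
\end{proof}

\section{Instability away from the flat vacuum}
The factor $M^n$ in \eqref{eq:leading} arises because a background adds a term of order $|q|^{-1}$ to the quadratic form $\Pi(q)$, which itself has order $|q|^{-2}$. We now show that this term is present without any expansion in the background, and that it is always indefinite.

In this section, $X$ is any closed Riemannian spin manifold of even dimension $d$, fields are smooth, and only the decay assumption in \eqref{eq:f} is needed. Let $\DD=D+V$ have orthonormal eigenvectors $\psi_i$ and eigenvalues $\mu_i$, ordered by modulus. The Hessian of the spectral action at $V$, and the kernel of $f'(\DD)$ on the diagonal, are
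\[\mathcal H_V(Q)=\sum_{i,j}f'[\mu_i,\mu_j]\,|(\psi_j|Q\psi_i)|^2,\qquad K_V(x)=\sum_if'(\mu_i)\psi_i(x)\psi_i(x)^* .\]
The pointwise Weyl bound $\sum_{|\mu_i|\leq\lambda}|\psi_i(x)|^2\lesssim\w\lambda^d$ shows that $K_V$ is continuous and that $\sum_i\w{\mu_i}^{-p}<\infty$. On the flat torus $K_0=0$.

\begin{thm}\label{thm:unstable}
Suppose there are a point $x$, a covector $\xi$ and a complex linear combination $z$ of field values at $x$ such that
\[\beta:=\tr\big(K_V(x)(z^*\slashed\xi z-z\slashed\xi z^*)\big)\neq0 .\]
Then $\mathcal H_V$ is negative definite on spaces of fields of arbitrarily large dimension.
\end{thm}
\begin{proof}
Replacing $z$ by $z^*$ if necessary, we have $\beta>0$. Extend $z$ and $\xi=d\varphi$ to a neighborhood of $x$ on which $\beta>0$. For a real smooth function $h$ supported there, put
\[Q=h\,(ze^{i\tau\varphi}+z^*e^{-i\tau\varphi}),\qquad\eta_i=\tau^{-1}h\,\slashed\xi^{-1}(ze^{i\tau\varphi}-z^*e^{-i\tau\varphi})\psi_i .\]
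Then $\|\eta_i\|\lesssim\tau^{-1}$. By ellipticity, $\|\DD\eta_i-Q\psi_i\|\lesssim\tau^{-1}\w{\mu_i}$. Consequently
\begin{equation}\label{eq:negsob}
\|\w\DD^{-1}Q\psi_i\|\lesssim\tau^{-1}\w{\mu_i}.
\end{equation}
Write $\mathcal H_V(Q)=2\sum_i\sum_jc_{ij}|(\psi_j|Q\psi_i)|^2$, where $c_{ij}$ is $f'[\mu_i,\mu_j]$ for $j>i$, half of this for $j=i$, and zero for $j<i$. Lemma \ref{lem:dd} gives $|c_{ij}|\lesssim\w{\mu_i}^{-p-1}\w{\mu_j}^{-1}$. By \eqref{eq:negsob} and Cauchy--Schwarz, $\tau$ times the sum over $j$ is $O(\w{\mu_i}^{-p})$, uniformly in $\tau$. We may therefore take the limit $\tau\to\infty$ for each $i$ separately.

For fixed $i$ we have $c_{ij}=-f'(\mu_i)\mu_j^{-1}+O(\w{\mu_j}^{-2})$, where inverses are set to zero on the kernel of $\DD$. Using \eqref{eq:negsob} and the two bounds before it,
\[\tau\sum_jc_{ij}|(\psi_j|Q\psi_i)|^2=-\tau f'(\mu_i)\,(Q\psi_i|\DD^{-1}Q\psi_i)+O(\tau^{-1})=-\tau f'(\mu_i)\,(Q\psi_i|\eta_i)+O(\tau^{-1}).\]
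The oscillating terms in $\tau(Q\psi_i|\eta_i)$ vanish in the limit by the Riemann--Lebesgue lemma. Summing over $i$ gives
\[\lim_{\tau\to\infty}\tau\,\mathcal H_V(Q)=-2\int_Xh^2\,|\xi|^{-2}\beta .\]
The right side is a negative definite quadratic form in $h$. On a finite-dimensional space of functions $h$ the convergence is uniform on the unit sphere, which proves the theorem.
\end{proof}

\begin{ex}
Consider electrodynamics with $m=1$ on $X=S^1\times\Sigma$, where $\Sigma$ is a closed spin $3$-manifold, and let $f(x)=e^{-x^2/\Lambda^2}$. The field $V=0$ is a critical point, by charge conjugation. Let $\gamma^1,\gamma^2,\gamma^3$ refer to an oriented orthonormal frame of $\Sigma$. For $z=\gamma^1+i\gamma^3$ and $\slashed\xi=\gamma^2$ we get $\beta=4\tr(K_0\,i\gamma^1\gamma^2\gamma^3)$. Separating variables,
\[\int_X\beta=c(\Lambda)\sum_{\lambda\in\operatorname{spec}D_\Sigma}\lambda\,e^{-\lambda^2/\Lambda^2},\qquad c(\Lambda)\neq0 .\]
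The sum is analytic in $\Lambda>0$, and it vanishes identically only if the spectrum of $D_\Sigma$ is symmetric. The spectrum of the round $\R P^3$ is not symmetric \cite{Bar}. So for all $\Lambda$ outside a discrete set, the vacuum on $S^1\times\R P^3$ has infinite Morse index. The quadratic part of the action then defines no Gaussian measure for \eqref{eq:integral} to be expanded around.
\end{ex}

We end by stating the limits of these results.

\begin{rem}
Theorems \ref{thm:main} and \ref{thm:counter} concern perturbation theory around $V=0$ on the flat torus, with a momentum cutoff. The metric and the fermions are not integrated, and a Higgs expectation value enters only as an external field. Nothing is claimed about schemes that discard power divergences.
\end{rem}

\begin{rem}
In the nonabelian case we have fixed the Landau gauge, and the cutoff is not gauge invariant. The coefficients $\G_{L,n}$ are then off-shell quantities, which may change under another gauge fixing or a nonlocal field redefinition. Remark \ref{rem:connected} shows that the growth of the order with $L$ and $n$ is not an artifact of gauge fixing.
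\end{rem}

\begin{rem}
Theorem \ref{thm:counter} does not exclude renormalization with a larger class of counterterms. Formula \eqref{eq:sum} suggests trying local expressions in the kernel of $f'(D+V)$, such as $\int_X\ell(MK_V(x))\,dx$, which depend on the eigenvectors of $D+V$ as well as on its spectrum. We do not know whether such a class suffices to all orders.
\end{rem}

\end{document}
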